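\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{claim}{}[theorem]
\newtheorem{cor}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}

\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\fork}[5]{\mbox{$#1$-$#2$-$#3$-$\{#4,#5\}$}}
\newenvironment{proof}{\noindent{\it Proof. }}{\hfill$\Box$\vspace{2ex}}

\title{A short proof that graphs with no induced fork are perfectly divisible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{perfectly divisible} if each of its nonempty induced subgraphs can be split into a perfect graph and a graph of smaller clique number. The \emph{fork} is the five-vertex tree with a vertex of degree three. Karthick, Kaufmann and Sivaraman studied perfect divisibility in six classes of fork-free graphs, and obtained the bound $\chi\le\omega^2$ in each. Liu, Sun, Wang, Wu and Zeng recently showed that all fork-free graphs are perfectly divisible, using a reduction to claw-free graphs and the Chudnovsky--Seymour structure theorem. We give a short direct proof of their theorem, in its weighted form, and so treat the six classes with one argument. The only theorem we quote is the strong perfect graph theorem.
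\end{abstract}

\medskip
\noindent{\bf Keywords}: Fork-free graphs; Claw-free graphs; Perfect divisibility; Chromatic number.

\section{Introduction}

All graphs are finite and simple. We write $P_n$ for the $n$-vertex path, and $\chi(G)$ and $\omega(G)$ for the chromatic number and clique number of $G$. A \emph{hole} is an induced cycle of length at least four, and an \emph{antihole} is an induced subgraph whose complement is such a cycle. They are \emph{odd} if they have an odd number of vertices. A graph is \emph{$F$-free} if none of its induced subgraphs is isomorphic to $F$, and \emph{perfect} if all its induced subgraphs satisfy $\chi=\omega$.

Following Ho\`ang \cite{Hoang}, call $G$ \emph{perfectly divisible} if every nonempty induced subgraph $H$ has a vertex set $A$ with $H[A]$ perfect and $\omega(H-A)<\omega(H)$. If the same holds for every assignment of positive weights to the vertices, with $\omega$ replaced by the largest weight of a clique, then $G$ is \emph{perfectly weight divisible}; see \cite{CS,XZ}.

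The \emph{claw} is $K_{1,3}$, and subdividing one of its edges gives the \emph{fork}. The main result of Karthick, Kaufmann and Sivaraman, as stated in the April 2021 version of \cite{KKS}, is the following. (The small graphs are defined in Section~2.)

\begin{theorem}\label{thm:kks}
Let $F$ be $P_6$, the co-dart, the bull, the dart, the banner or the co-cricket, and let $\cal F$ be the class of (fork,\,$F$)-free graphs.
\begin{itemize}\itemsep=0pt
\item[(i)] For the first three choices of $F$, all graphs in $\cal F$ are perfectly divisible.
\item[(ii)] For the last three, each graph in $\cal F$ is claw-free or perfectly divisible.
\item[(iii)] $\chi(G)\le\omega(G)^2$ for all $G\in\cal F$.
\item[(iv)] No linear function of $\omega$ bounds $\chi$ on $\cal F$.
\end{itemize}
\end{theorem}

Part (ii) is stronger than it looks. If $G$ is claw-free, then the disjoint union of $G$ and a claw is (fork, dart, banner)-free and is not claw-free. Thus (ii) implies that every claw-free graph is perfectly divisible. The arguments in \cite{KKS} do not cover this case, which is left open there as part of Sivaraman's conjecture that all fork-free graphs are perfectly divisible. The later work closest to ours is as follows.

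\begin{itemize}\itemsep=0pt
\item Liu, Schroeder, Wang and Yu \cite{LSWY} proved $\chi\le 7\omega^2$ for fork-free graphs. Wang and Xia \cite{WX} refined their method to obtain $\chi\le\omega(\omega+1)$.
\item Wu and Xu \cite{WuXu} studied how vertices attach to odd holes in fork-free graphs, and proved the conjecture for a further subclass.
\item Xu and Zhuang \cite{XZ} continued this analysis, and reduced perfect weight divisibility of fork-free graphs to that of claw-free graphs.
\item Liu, Sun, Wang, Wu and Zeng \cite{LSWWZ} proved that fork-free graphs are perfectly weight divisible. They start from the reduction in \cite{XZ} and apply the structure theorem for claw-free graphs \cite{ClawV}. They then treat three-cliqued graphs, three basic classes and five classes of stripes, and combine the solutions for the stripes. This is the only earlier proof we know that gives all of Theorem~\ref{thm:kks}.
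\end{itemize}

We give a direct proof of the theorem of \cite{LSWWZ} (Theorem~\ref{thm:main} below), and deduce Theorem~\ref{thm:kks}. Like the earlier proofs, it uses the strong perfect graph theorem. It needs no structure theorem for claw-free graphs, no reduction to that class, and no case distinction on $F$.

We seek a perfect set that meets all cliques of maximum weight. The idea is to take a maximal connected set $Z$ whose non-neighborhood contains no perfect set meeting all the maximum-weight cliques that enter it. Trying to add a vertex to $Z$ then produces an odd hole, with two maximum-weight cliques attached at consecutive vertices. Exchanging parts of these cliques leads to a contradiction.

This extremal argument is our contribution. The local facts that support it are largely known, although we prove them all. Lemma~\ref{lem:attach}(c) for holes is from \cite{WuXu}, and arguments like those for the rest of that lemma occur in \cite{KKS,LSWWZ}. Lemmas~\ref{lem:hat} and~\ref{lem:border} are variants of lemmas in \cite[Section~2]{XZ}, and the use of Lemma~\ref{lem:border} in \ref{cl:differ} also has a counterpart in \cite{XZ}. Step \ref{cl:prime} is due to Chudnovsky and Sivaraman \cite{CS}, and the formulation in terms of meeting cliques is used in \cite{LSWWZ}. Growing a connected set one vertex at a time is in the spirit of Gy\'arf\'as's path argument \cite{Gy} and of the induction on simplicial cliques in \cite{Roots}.

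\section{Preliminaries}

We identify a vertex set with the subgraph it induces, and connected sets are nonempty. For $Z\subseteq V(G)$, let $N(Z)$ be the set of vertices outside $Z$ with a neighbor in $Z$, and let $M(Z)=V(G)\sm(Z\cup N(Z))$. For a vertex $v$, put $N(v)=N(\{v\})$ and $N[v]=N(v)\cup\{v\}$. A vertex $v\notin S$ is \emph{complete} to $S$ if $S\subseteq N(v)$, \emph{anticomplete} to $S$ if $S\cap N(v)=\es$, and \emph{mixed} on $S$ otherwise. A set is complete (anticomplete) to $S$ if all its vertices are. A vertex mixed on a connected set is mixed on one of its edges. The \emph{anticomponents} of $S$ are the vertex sets of the components of the complement of $G[S]$.

A \emph{module} of a set $M$ is a subset $R\subseteq M$ on which no vertex of $M\sm R$ is mixed. Intersections of modules, and components of modules, are modules. A \emph{homogeneous set} of $G$ is a module $R$ of $V(G)$ with $1<|R|<|V(G)|$. A cycle of length at least five and its complement are both connected, and have no homogeneous set.

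The vertices of a hole $C$ are written $c_1,\ldots,c_n$ in cyclic order, with $c_0=c_n$. A vertex outside $C$ is a \emph{hat on $c_ic_{i+1}$} if its neighbors in $C$ are exactly $c_i$ and $c_{i+1}$. We write \fork{a}{b}{c}{d}{e} for an induced fork with edges $ab,bc,cd,ce$.

The remaining graphs in Theorem~\ref{thm:kks} are as follows. The \emph{bull} is a triangle with pendant edges at two different vertices, and the \emph{banner} is a four-cycle with a pendant edge. The \emph{dart} is $K_4-e$ with a pendant edge at a vertex of degree three, and the \emph{co-dart} is its complement. The \emph{co-cricket} is $K_4-e$ together with an isolated vertex.

We use the strong perfect graph theorem without further mention.

\begin{theorem}[\cite{SPGT}]
The perfect graphs are exactly the graphs containing neither an odd hole nor an odd antihole.
\end{theorem}

In particular, the union of two cliques is perfect, and so is the union of two perfect sets that are anticomplete to each other.

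\section{The class of fork-free graphs}

\subsection{Attachments to an odd hole}

In this subsection $G$ is fork-free, $Z\subseteq V(G)$ is connected, and $M=M(Z)$. For $x\in N(Z)$ we put
\[ Q_x=N(x)\cap M. \]

\begin{lemma}\label{lem:attach}
Let $x\in N(Z)$.
\begin{itemize}\itemsep=0pt
\item[(a)] For each $a\in Q_x$, the neighbors of $a$ in $M\sm Q_x$ form a clique.
\item[(b)] Nonadjacent vertices $a,a'\in Q_x$ have the same neighbors in $M\sm Q_x$. Hence each anticomponent of $Q_x$ is a module of $M$.
\item[(c)] If $x$ is mixed on an odd hole or odd antihole $C\subseteq M$, then $C$ is a hole and $x$ is a hat.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d\in Z$ be a neighbor of $x$. A failure of (a) gives a fork \fork{d}{x}{a}{b}{b'}, and a failure of (b) gives, up to symmetry, a fork \fork{b}{a}{x}{a'}{d}, where $b,b'\in M\sm Q_x$.

For (c), each anticomponent of $Q_x\cap C$ is a proper module of $C$ by (b), and so is a single vertex. Thus $Q_x\cap C$ is a clique. If $C$ is a hole, then (a) shows that this clique has two vertices, as required. Otherwise $C=\{a_0,\ldots,a_{n-1}\}$ with $n\ge7$ odd and nonedges $a_ia_{i+1}$, indices modulo $n$. If $a_i\in Q_x$, then its neighbors $a_{i+2},a_{i+3},\ldots,a_{i-2}$ lie alternately inside and outside $Q_x$, since those of each kind form a clique. Their number is even, so exactly one of $a_{i-2},a_{i+2}$ is in $Q_x$. We may therefore assume $a_0,a_2\in Q_x$. The alternation for $i=0$ gives $a_4\in Q_x$, which is a contradiction for $i=2$.
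\end{proof}

\begin{lemma}\label{lem:hat}
Let $C\subseteq M$ be an odd hole, and let $x\in N(Z)$ be a hat on $c_1c_2$.
\begin{itemize}\itemsep=0pt
\item[(a)] $Q_x$ consists of the vertices of $M\cap N[c_1]\cap N[c_2]$ that are not adjacent to both $c_0$ and $c_3$. In particular, $Q_x$ depends only on $C$ and the edge $c_1c_2$.
\item[(b)] The hats on $c_1c_2$ form a clique. A vertex of $N(Z)$ complete to $C$ is complete to $Z\cup\{x\}$.
\item[(c)] If $x$ is adjacent to a hat $y$ on another edge, then $x$ and $y$ have the same neighbors in $M(C)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $t\in Q_x$. By Lemma~\ref{lem:attach}(a), $t$ is not adjacent to both $c_0$ and $c_3$. If $t\notin N[c_2]$, then \fork{c_5}{c_4}{c_3}{c_2}{t} is a fork by Lemma~\ref{lem:attach}(b). So $t\in N[c_2]$, and likewise $t\in N[c_1]$. Conversely, a common neighbor of $c_1$ and $c_2$ in $M\sm Q_x$ is adjacent to both $c_0$ and $c_3$, by Lemma~\ref{lem:attach}(a) with $a=c_1$ and $a=c_2$.

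(b) Nonadjacent hats $y,y'$ on $c_1c_2$ give the fork \fork{c_4}{c_3}{c_2}{y}{y'}. If $y\in N(Z)$ is complete to $C$ but not to the connected set $Z\cup\{x\}$, then some edge $uu'$ of that set gives the fork \fork{u'}{u}{y}{c_0}{c_3}.

(c) By symmetry, let $y$ be a hat on $c_{j-1}c_j$ with $3\le j\le n-1$. Then $c_1$-$x$-$y$-$c_j$ is an induced path. A vertex of $M(C)$ adjacent to just one of $x,y$ would extend it to a fork.
\end{proof}

\begin{lemma}\label{lem:border}
Let $C$ be an odd hole and suppose that $Z$ is a component of $M(C)$. Let $H$ be the set of hats on $c_1c_2$ that lie in $N(Z)$. If $H\ne\es$, then $N(Z\cup H)$ contains no maximal clique of $G$.
\end{lemma}

\begin{proof}
Fix $x\in H$ and a clique $K\subseteq N(Z\cup H)$. We find a vertex complete to $K$. By Lemma~\ref{lem:hat}(a), $K\subseteq (N(Z)\sm H)\cup Q_x$. Let $U$ be the set of hats in $K\cap N(Z)$. Every vertex of $N(Z)$ has a neighbor in $C$, so the other vertices of $K\cap N(Z)$ are complete to $C\cup Z\cup H$, by Lemmas~\ref{lem:attach}(c) and~\ref{lem:hat}(b).

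If $U=\es$, then $x$ is complete to $K$. If $U\neq\es$ and all its vertices are hats on one edge, then an end of that edge outside $\{c_1,c_2\}$ is complete to $K$, by Lemma~\ref{lem:hat}(a).

So let $U$ contain hats on distinct edges $e,e'$. Suppose that $t\in K\cap Q_x$. Then $N[t]\cap C$ has at most four vertices by Lemma~\ref{lem:attach}(a), and includes the three edges $c_1c_2,e,e'$ by Lemma~\ref{lem:hat}(a). These edges thus form a path, and Lemma~\ref{lem:hat}(a) fails for the middle one. Hence $K\subseteq N(Z)$. By Lemma~\ref{lem:hat}(c), all vertices of $U$ have the same neighbors in $Z$, and any such neighbor is complete to $K$.
\end{proof}

\subsection{Perfect divisibility}

Given positive weights $w$ on the vertices, write $w(S)$ for the total weight of $S$, and call a clique \emph{heavy} if it has maximum weight. Heavy cliques are maximal.

\begin{theorem}\label{thm:main}
Let $G$ be a nonempty fork-free graph with positive vertex weights. Then some perfect subset of $V(G)$ meets every heavy clique.
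\end{theorem}

\begin{proof}
Take a counterexample $(G,w)$ with as few vertices as possible.

\begin{claim}\label{cl:prime}
$G$ has no homogeneous set.
\end{claim}
Suppose that $S$ is one. Obtain $G'$ by deleting all of $S$ except one vertex $s$, and give $s$ the largest weight of a clique in $S$. Let $A'$ and $A_S$ satisfy the theorem for $G'$ and $G[S]$. Put $A=(A'\sm\{s\})\cup A_S$ if $s\in A'$, and $A=A'$ otherwise. An odd hole or odd antihole either lies in $S$ or has at most one vertex in $S$, so $A$ is perfect. Let $K$ be heavy in $G$. If $K\cap S=\es$, then $K$ is heavy in $G'$. Otherwise $K\cap S$ is heavy in $G[S]$ and $(K\sm S)\cup\{s\}$ is heavy in $G'$. In both cases $A$ meets $K$, a contradiction. This proves \ref{cl:prime}.

\medskip
A \emph{cover} for a connected set $Z$ is a perfect subset of $M(Z)$ that meets every heavy clique meeting $M(Z)$. We make three extremal choices, each with respect to inclusion.
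\begin{itemize}\itemsep=0pt
\item Let $D$ be a maximal connected perfect set such that $N(D)$ contains no heavy clique. (Any single vertex has these properties.) There is no cover $A$ for $D$, since $D\cup A$ would satisfy the theorem.
\item Let $Z\supseteq D$ be a maximal connected set with no cover. Define $M=M(Z)$ and $Q_x$ as before. Since $M$ is not a cover, it is imperfect.
\item Let $R$ be a minimal imperfect module of $M$, possibly $M$ itself.
\end{itemize}
Let $X$ be the set of vertices mixed on $R$. Then $X\subseteq N(Z)$, and $X\ne\es$ by \ref{cl:prime}.

\begin{claim}\label{cl:Q}
For every $x\in X$, the set $Q_x$ is a perfect subset of $R$.
\end{claim}
By Lemma~\ref{lem:attach}(b) and the minimality of $R$, each anticomponent of $Q_x$ meets $R$ in a perfect set. An odd hole or odd antihole in $Q_x$ lies in one anticomponent, so $Q_x\cap R$ is perfect. Lemma~\ref{lem:attach}(c), applied to an odd hole or odd antihole in $R$, now shows that $R\sm Q_x$ is not a clique. Also $R$ is connected by minimality, so it has an edge $ab$ with $a\in Q_x$ and $b\notin Q_x$. A vertex of $Q_x\sm R$ could therefore be neither complete to $R$, by Lemma~\ref{lem:attach}(a), nor anticomplete to $R$, by Lemma~\ref{lem:attach}(b). As $R$ is a module of $M$, there is no such vertex. This proves \ref{cl:Q}.

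\begin{claim}\label{cl:frame}
For every $x\in X$ there are an odd hole $C\subseteq R$, with $x$ a hat on $c_1c_2$, and heavy cliques $K_1,K_2\subseteq N(Z)\cup Q_x$ such that $K_i\cap C=\{c_i\}$ for $i=1,2$.
\end{claim}
By the maximality of $Z$, there is a cover $A\subseteq M\sm Q_x$ for $Z\cup\{x\}$. The heavy cliques that meet $M$ but not $A$ all lie in $N(Z)\cup Q_x$. Let $B\subseteq Q_x$ be a minimal set meeting all of them. Since $A\cup B$ is not a cover for $Z$, it contains an odd hole or odd antihole $C$. Both $A$ and $B$ are perfect, so $x$ is mixed on $C$. By Lemma~\ref{lem:attach}(c), $C$ is a hole and $x$ is a hat, say on $c_1c_2$. Now $c_1,c_2\in B$, and the minimality of $B$ supplies $K_1$ and $K_2$. Finally, $C\cap R$ is a module of $C$ containing $c_1$ and $c_2$, so $C\subseteq R$. This proves \ref{cl:frame}.

\medskip
Call $(C,K_1,K_2)$ a \emph{frame} for $x$. For a given frame, put $T_i=K_i\cap M\subseteq Q_x$. By Lemma~\ref{lem:attach}(c), $K_i\sm T_i$ is partitioned into
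\begin{itemize}\itemsep=0pt
\item a set $P_i$ of hats on $c_1c_2$;
\item a set $L_i$ of hats on the other edge at $c_i$, namely $c_0c_1$ if $i=1$ and $c_2c_3$ if $i=2$;
\item a set $E_i$ of vertices complete to $C$.
\end{itemize}
We call $L_1$ and $L_2$ the \emph{legs} of the frame. Note that $P_i\cup L_i\subseteq X$, because $C\subseteq R$. The next three statements hold for every frame.

\begin{claim}\label{cl:parts}
The sets $L_i$ and $P_i$ are nonempty. The set $T_1$ is complete to $c_0$ and anticomplete to $c_3$, while $T_2$ is complete to $c_3$ and anticomplete to $c_0$.
\end{claim}
We use Lemma~\ref{lem:hat}(a) and the maximality of $K_1$. Since $c_2$ is complete to $K_1\sm L_1$, there is a vertex $\ell\in L_1$. Then $T_1\subseteq Q_\ell\cap Q_x$, so $T_1$ is complete to $c_0$, and hence anticomplete to $c_3$. Now $c_0$ is complete to $K_1\sm P_1$, so $P_1\ne\es$. The case $i=2$ is symmetric. This proves \ref{cl:parts}.

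\begin{claim}\label{cl:legs}
$L_1$ is not complete to $L_2$.
\end{claim}
By \ref{cl:parts}, $T_1$ is disjoint from $K_2$. It is complete to $P_2$ by Lemma~\ref{lem:hat}(a). It is complete to $T_2$ by Lemma~\ref{lem:attach}(b), since $c_0$ distinguishes $T_1$ from $T_2$. It is also complete to each $e\in E_2$, by Lemma~\ref{lem:attach}(b) applied to $c_0,c_3\in Q_e$. So $(K_2\sm L_2)\cup T_1$ is a clique, and
\[ w(T_1)\le w(L_2). \]
Suppose that $L_1$ is complete to $L_2$. Choose $\ell\in L_1$ and a neighbor $d\in Z$ of $\ell$. Each $r\in L_2$ is adjacent to each $y\in P_1$, for otherwise \fork{c_3}{r}{\ell}{c_0}{y} is a fork. By Lemma~\ref{lem:hat}(c), $d$ is complete to $P_1\cup L_1\cup L_2$, and by Lemma~\ref{lem:hat}(b), $E_1$ is complete to $L_2\cup\{d\}$. Thus $(K_1\sm T_1)\cup L_2\cup\{d\}$ is a clique, and its weight is at least $w(K_1)+w(d)$, a contradiction. This proves \ref{cl:legs}.

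\begin{claim}\label{cl:differ}
If $y_1\in P_1$ and $y_2\in P_2$, then $N(y_1)\cap M(C)\neq N(y_2)\cap M(C)$.
\end{claim}
Suppose not. By \ref{cl:legs}, choose nonadjacent $\ell\in L_1$ and $r\in L_2$. By Lemma~\ref{lem:hat}(c), they too have the same neighbors in $M(C)$. Let $Z^*$ be the component of $M(C)$ containing $Z$. If $\ell$ were mixed on $Z^*$, some edge $dd'$ of $Z^*$ would give the fork \fork{c_0}{\ell}{d}{r}{d'}. So $\ell$ is complete to $Z^*$. It follows that $Z^*$ is a clique, since nonadjacent $d,d'\in Z^*$ would give the fork \fork{c_2}{c_1}{\ell}{d}{d'}.

Let $H$ be the set of hats on $c_1c_2$ in $N(Z^*)$. It contains $x$, and is a clique by Lemma~\ref{lem:hat}(b). Hence $Z^*\cup H$ is connected and perfect, and properly contains $D$. By Lemma~\ref{lem:border}, $N(Z^*\cup H)$ contains no heavy clique, contrary to the choice of $D$. This proves \ref{cl:differ}.

\medskip
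Among all legs of all frames for vertices of $X$, choose a leg $Y$ of maximum weight, and let $x\in Y$. Then $Y$ is a clique in $X$, and $Q_y=Q_x$ for all $y\in Y$ by Lemma~\ref{lem:hat}(a). Moreover, some $p\in X$ is complete to $Y$ and satisfies
\[ Q_p\ne Q_x \quad\text{and}\quad Q_p\cap Q_x\ne\es. \]
Indeed, if $Y=L_i$ in its frame, then any $p\in P_i$ will do.

Now let $(C,K_1,K_2)$ be a frame for $x$; from here on the notation refers to this new frame. Every vertex of $Y$ is a hat on $c_1c_2$, so $(K_1\sm L_1)\cup Y\cup\{c_2\}$ is a clique by Lemma~\ref{lem:hat}(a) and (b). If $Y\cap K_1=\es$, this gives
\[ w(L_1)\ge w(Y)+w(c_2)>w(Y), \]
contrary to the choice of $Y$. Hence there is a vertex $y_1\in Y\cap P_1$, and likewise a vertex $y_2\in Y\cap P_2$. Both are adjacent to $p$.

By \ref{cl:Q}, $p$ is not complete to $C$. It is not a hat on $c_1c_2$, since $Q_p\ne Q_x$. It is not a hat on another edge, by Lemma~\ref{lem:hat}(c) and \ref{cl:differ}. So $p\in M(C)$ by Lemma~\ref{lem:attach}(c). By \ref{cl:legs}, choose nonadjacent $\ell\in L_1$ and $r\in L_2$. As $p$ is adjacent to $y_1$ and $y_2$, Lemma~\ref{lem:hat}(c) shows that it is adjacent to $\ell$ and $r$.

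Finally, take $t\in Q_p\cap Q_x$. Then $t\notin C$, and $t$ is adjacent to $c_1$ and $c_2$ by Lemma~\ref{lem:hat}(a). By Lemma~\ref{lem:attach}(a) applied to $p$, it has no other neighbor in $C$. So $t$ is adjacent to neither $\ell$ nor $r$, again by Lemma~\ref{lem:hat}(a). But then \fork{c_0}{\ell}{p}{r}{t} is a fork. This contradiction proves the theorem.
\end{proof}

\begin{cor}\label{cor:pd}
Every fork-free graph $G$ is perfectly weight divisible. In particular, $G$ is perfectly divisible and $\chi(G)\le\binom{\omega(G)+1}{2}$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to each nonempty induced subgraph. With unit weights, it gives a set $A$ such that $\chi(G)\le\omega(G)+\chi(G-A)$ and $\omega(G-A)<\omega(G)$. The bound follows by induction on $\omega(G)$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:kks}.}
Corollary~\ref{cor:pd} gives (i), (ii) and (iii), since $\binom{\omega+1}{2}\le\omega^2$.

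For (iv), as noted in \cite{KKS}, the fork and each choice of $F$ have three pairwise nonadjacent vertices. So $\cal F$ contains the complement of every triangle-free graph. We recall the argument of Erd\H{o}s \cite{Erdos}. Take a random graph on $n$ vertices with edge probability $q=n^{-2/3}$, and let $k=\lceil n^{3/4}\rceil$. The expected number of triangles is at most $n/6$, and the expected number of stable sets of size $k$ is at most $(ne^{-q(k-1)/2})^k=o(1)$. For large $n$, some outcome thus has at most $n/2$ triangles and no stable set of size $k$. Delete a vertex from each triangle and take the complement. The result is a graph in $\cal F$ with $\chi\ge n/4$ and $\omega<k=o(n)$.
\hfill$\Box$

\section{Concluding remarks and open problems}

The proofs of the three lemmas and of Theorem~\ref{thm:main} never use the parity of a hole, only that its length is at least five. They remain valid when ``odd hole'' is read as ``hole of length at least five'', and ``perfect'' as ``containing no such hole and no odd antihole''. So the set in Theorem~\ref{thm:main} can be chosen so that all its holes have length four. The strong perfect graph theorem is then needed only to conclude that this set is perfect.

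Our extremal choices refer to the family of all heavy cliques, so the proof gives no efficient algorithm. We do not know the answer to the following question.

\begin{problem}
Given a nonempty fork-free graph, can one find in polynomial time a perfect induced subgraph that meets all its maximum cliques?
\end{problem}

\end{document}
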